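# Integral control of stable hyperbolic systems: a short proof without forwarding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terrand-Jeanne, Andrieu, Dos Santos Martins and Xu proved that a small integral feedback regulates the boundary output of a stable $n\times n$ linear hyperbolic system. We give a short proof of their theorem, including the well-posedness that they quote from the literature. After subtracting the steady state of the current input, we use a norm in which the main cross term cancels exactly. One application of the Lumer–Phillips theorem then gives well-posedness, stability and regulation together. The proof needs no forwarding operator, no input-to-state estimate, and only one of the two original rank assumptions.

## 1. The theorem

Let $\Lambda_0\in C^1([0,1];\mathbb R^{n\times n})$ be diagonal, with its first $\ell$ diagonal entries positive and the others negative. Let $\Lambda_1\in C([0,1];\mathbb R^{n\times n})$. Split vectors as $\phi=(\phi_+,\phi_-)\in\mathbb R^\ell\times\mathbb R^{n-\ell}$, and fix matrices
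$$
K=\begin{bmatrix}K_{11}&K_{12}\\K_{21}&K_{22}\end{bmatrix}\in\mathbb R^{n\times n},\qquad
B=\begin{bmatrix}B_1\\B_2\end{bmatrix}\in\mathbb R^{n\times m},\qquad L_1,L_2\in\mathbb R^{m\times n}.
$$
Write $L^2$ and $H^1$ for the usual spaces of $\mathbb R^n$-valued functions on $(0,1)$. For $\phi\in H^1$ put
$$
\phi_{\rm in}=(\phi_+(0),\phi_-(1)),\qquad \phi_{\rm out}=(\phi_+(1),\phi_-(0)),
$$
$$
D\phi=-\Lambda_0\phi'-\Lambda_1\phi,\qquad
\Gamma\phi=\phi_{\rm in}-K\phi_{\rm out},\qquad
C\phi=L_1\phi_{\rm in}+L_2\phi_{\rm out}.
$$
Primes denote space derivatives and dots denote time derivatives. The closed-loop system is
$$
\dot\phi=D\phi,\qquad \Gamma\phi=kBK_iz+w_b,\qquad \dot z=y-y_{\rm ref},\qquad y=C\phi+w_y. \tag{1}
$$
Here $u=kK_iz$ is the control. The disturbances $w_b\in\mathbb R^n$, $w_y\in\mathbb R^m$ and the reference $y_{\rm ref}\in\mathbb R^m$ are constant. The state is $v=(\phi,z)\in X=L^2\times\mathbb R^m$, and we set $X_1=H^1\times\mathbb R^m$.

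A *strong solution* is a solution of (1) in $C([0,\infty);X_1)\cap C^1([0,\infty);X)$. A *weak solution* is a function $v\in C([0,\infty);X)$ that satisfies (1) integrated in time. That is, for every $t\ge0$, the pair $(\bar\phi,\bar z)=\int_0^tv$ lies in $X_1$ and
$$
\phi(t)-\phi_0=D\bar\phi,\qquad \Gamma\bar\phi=kBK_i\bar z+tw_b,\qquad z(t)-z_0=C\bar\phi+t(w_y-y_{\rm ref}).
$$
The appendix checks that this agrees with the definition by test functions.

To state the hypotheses, set
$$
K_+=\begin{bmatrix}I&0\\K_{21}&K_{22}\end{bmatrix},\qquad
K_-=\begin{bmatrix}K_{11}&K_{12}\\0&I\end{bmatrix},\qquad L=L_1K+L_2.
$$

**(H1)** (Assumption 2 of [1].) There are $\mu>0$, a positive definite matrix $S$, and a $C^1$ function $P$ on $[0,1]$ with positive definite diagonal values, such that
$$
(P\Lambda_0)'-P\Lambda_1-\Lambda_1^\top P\le-\mu P,\qquad
K_-^\top P(0)\Lambda_0(0)K_--K_+^\top P(1)\Lambda_0(1)K_+\le-S.
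$$

**(H2)** (Assumption 4 of [1].) Let $\Psi$ solve $(\Psi\Lambda_0)'=\Psi\Lambda_1$ with $\Psi(0)=I$, and put
$$
E=\Lambda_0(0)K_--\Psi(1)\Lambda_0(1)K_+,\qquad
F=\Lambda_0(0)\begin{bmatrix}B_1\\0\end{bmatrix}-\Psi(1)\Lambda_0(1)\begin{bmatrix}0\\B_2\end{bmatrix}.
$$
The matrices $E$ and $T_2=LE^{-1}F-L_1B$ are invertible.

**Theorem 1.** *Assume (H1) and (H2), and let $K_i=T_2^{-1}$. There is $k^*>0$ such that, for each $k\in(0,k^*)$, there are $c,\nu>0$ with the following properties for all $w_b,w_y,y_{\rm ref}$.*

1. *Each $v_0\in X$ gives a unique weak solution of (1). If $v_0\in X_1$ satisfies the boundary condition, this solution is strong.*
2. *There is an equilibrium $v_\infty\in X_1$, and every weak solution satisfies*
$$\|v(t)-v_\infty\|_X\le ce^{-\nu t}\|v_0-v_\infty\|_X.$$
3. *Every strong solution satisfies*
$$|y(t)-y_{\rm ref}|\le ce^{-\nu t}\|v_0-v_\infty\|_{X_1}.$$

This contains the main theorem of [1], which is Theorem 3 there. That theorem assumes a further rank condition (Assumption 3), and its third assertion states only that $y(t)\to y_{\rm ref}$.

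## 2. Earlier proofs and what is new

Low-gain integral control of stable semigroups with bounded input operators is due to Pohjolainen [2] and to Xu and Jerbi [3]. I know of three approaches that allow boundary inputs.

**Regular linear systems.** Logemann and Townley [4] proved the low-gain theorem for exponentially stable regular linear systems. Zwart, Le Gorrec, Maschke and Villegas [5] proved regularity for one-dimensional hyperbolic boundary control systems. This route is very general, but it rests on the representation and feedback theory of regular systems.

**Singular perturbations.** Tang and Mazanti [6] treat fast transport equations coupled to a slow ODE by a Lyapunov method. Arias, Marx and Mazanti [7] weaken their hypothesis by spectral analysis. These results concern constant positive speeds and no source term. Marx [8] treats regular systems by first constructing a coercive input-to-state Lyapunov functional.

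**Forwarding.** This is the method of [1], developed further in [9, 10]. The proof in [1] is the most elementary earlier proof of the full statement that I know. It compares with the present proof as follows.

| Task | Proof in [1] | Proof below |
|---|---|---|
| Open-loop estimate | Input-to-state estimate with a boundary input | Integration by parts with zero input |
| Stability | Construct a forwarding operator, differentiate it along solutions, tune a weight | Expand one square and complete another |
| Equilibrium | A second fundamental matrix and a second rank assumption | The same static problem that gives the range condition |
| Well-posedness | Quoted from [11] | Follows from the stability inequality |
| Output convergence | Decay of $\dot v$, then an $H^1$ estimate, then Sobolev embedding | The error is a component of $\dot v$ |

Subtracting the steady state of the current input is a classical device. It is Fattorini's lifting [12], and it is the boundary-layer variable of singular perturbation theory (see [6, 7], and [13] for finite-dimensional integral control). Lyapunov functionals whose derivative controls the output appear in [8, 9]. The decay of $\dot v$ is used in [1, 10].

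What is new is the proof built from these ingredients. Its main point is the norm (7). In that norm, the derivative of the integrator's energy cancels the cross term of the boundary dissipation, so a single inequality yields the whole theorem.

## 3. Proof of Theorem 1

Apart from linear ODE theory, we use one textbook result. It also underlies the well-posedness theorem quoted in [1].

**Lumer–Phillips theorem** [14, Sections II.3.b and II.6]. *Let $\mathcal A:\operatorname{dom}\mathcal A\subset X\to X$ be a surjective linear operator on a real Hilbert space. Suppose that $(v,\mathcal Av)\le-\nu\|v\|^2$ on its domain, with $\nu>0$. Then $\mathcal A$ generates a $C_0$-semigroup with $\|e^{t\mathcal A}\|\le e^{-\nu t}$.*

This is the usual statement applied to $\mathcal A+\nu I$. The domain is automatically dense: if $x=\mathcal Av$ is orthogonal to it, then $(v,\mathcal Av)=0$, so $v=0$ and $x=0$.

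As for any generator, $v(t)=e^{t\mathcal A}v_0$ is the unique continuous solution of $v(t)-v_0=\mathcal A\int_0^tv$. If $v_0\in\operatorname{dom}\mathcal A$, then $v$ is $C^1$, stays in the domain, and satisfies $\dot v=\mathcal Av=e^{t\mathcal A}\mathcal Av_0$.

### Step 1. The open loop

If $\Gamma\phi=b$ and $\xi=\phi_{\rm out}$, the definitions give
$$
\phi(0)=K_-\xi+(b_+,0),\qquad \phi(1)=K_+\xi+(0,b_-),\qquad C\phi=L\xi+L_1b. \tag{2}
$$
Give $L^2$ the equivalent inner product $\langle f,g\rangle=\int_0^1f^\top Pg$, with norm $\|\cdot\|$. Choose $\sigma>0$ with $\sigma L^\top L\le S$. For $\psi\in H^1$, integration by parts gives
$$
2\langle\psi,D\psi\rangle=\int_0^1\psi^\top\big[(P\Lambda_0)'-P\Lambda_1-\Lambda_1^\top P\big]\psi-\big[\psi^\top P\Lambda_0\psi\big]_0^1. \tag{3}
$$
By (H1) and (2), therefore,
$$
2\langle\psi,D\psi\rangle\le-\mu\|\psi\|^2-\sigma|C\psi|^2\qquad\text{whenever }\Gamma\psi=0. \tag{4}
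$$

### Step 2. Steady states

For every $f\in L^2$ and $b\in\mathbb R^n$, the problem $D\psi=f$, $\Gamma\psi=b$ has exactly one solution in $H^1$. Indeed, the solutions of the ODE form an $n$-dimensional affine space, and the boundary condition imposes $n$ linear equations. By (4), the homogeneous problem has only the zero solution.

Let $Nz$ be the solution for $f=0$ and $b=Bu$, where $u=K_iz$. This defines a linear map $N:\mathbb R^m\to H^1$. For $\phi=Nz$ we have $(\Psi\Lambda_0\phi)'=-\Psi D\phi=0$. Equating the values of $\Psi\Lambda_0\phi$ at $0$ and $1$ and using (2), we get $E\xi+Fu=0$. Hence $C\phi=L\xi+L_1Bu=-T_2u$, that is,
$$
CNz=-z. \tag{5}
$$

### Step 3. Subtracting the steady state

For $(\phi,z)\in X_1$ put $\psi=\phi-kNz$. Then
$$
D\phi=D\psi,\qquad \Gamma\phi-kBK_iz=\Gamma\psi,\qquad C\phi=C\psi-kz. \tag{6}
$$
The three left-hand sides can therefore take any prescribed values $(f,b,g)$: find $\psi$ by Step 2, then set $z=(C\psi-g)/k$ and $\phi=\psi+kNz$.

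The choice $(f,b,g)=(0,w_b,y_{\rm ref}-w_y)$ gives an equilibrium $v_\infty$. The choice $b=0$ shows that the operator
$$
\mathcal A(\phi,z)=(D\phi,C\phi),\qquad
\operatorname{dom}\mathcal A=\{(\phi,z)\in X_1:\Gamma\phi=kBK_iz\},
$$
maps onto $X$. System (1) is the equation $\dot v=\mathcal A(v-v_\infty)$.

### Step 4. The cancellation

Give $X$ the Hilbert norm
$$
\|(\phi,z)\|_*^2=\|\phi-kNz\|^2+\sigma k|z|^2. \tag{7}
$$
It is equivalent to the usual norm, because $(\phi,z)\mapsto(\phi-kNz,z)$ is an isomorphism of $X$. Write $\|N\|$ for the norm of $N:\mathbb R^m\to(L^2,\|\cdot\|)$, which is nonzero by (5).

Let $v=(\phi,z)\in\operatorname{dom}\mathcal A$ and $r=C\phi$. By (6), $\Gamma\psi=0$ and $C\psi=r+kz$. So (4) gives
$$
\begin{aligned}
2\langle v,\mathcal Av\rangle_*
&=2\langle\psi,D\psi-kNr\rangle+2\sigma k\,z\cdot r\\
&\le-\mu\|\psi\|^2-\sigma|r+kz|^2+2\sigma k\,z\cdot r+2k\|N\|\|\psi\||r|\\
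&=-\mu\|\psi\|^2-\sigma k^2|z|^2-\sigma|r|^2+2k\|N\|\|\psi\||r|\\
&\le-\Big(\mu-\frac{k^2\|N\|^2}{\sigma}\Big)\|\psi\|^2-\sigma k^2|z|^2.
\end{aligned}
$$
Thus $\langle v,\mathcal Av\rangle_*\le-\nu\|v\|_*^2$ with $\nu>0$, where
$$
0<k<k^*:=\frac{\sqrt{\mu\sigma}}{\|N\|},\qquad
\nu:=\frac12\min\Big\{k,\ \mu-\frac{k^2\|N\|^2}{\sigma}\Big\}. \tag{8}
$$

### Step 5. Conclusion

By Steps 3 and 4, the Lumer–Phillips theorem applies. The unique weak solution of (1) is
$$
v(t)=v_\infty+e^{t\mathcal A}(v_0-v_\infty),
$$
and $\|e^{t\mathcal A}\|_*\le e^{-\nu t}$. This proves assertion 2 and the first part of assertion 1.

Suppose that $v_0\in X_1$ satisfies the boundary condition. Then $v_0-v_\infty\in\operatorname{dom}\mathcal A$, so $v\in C^1([0,\infty);X)$ and (1) holds at every time. Since $\phi'=-\Lambda_0^{-1}(\dot\phi+\Lambda_1\phi)$, we also have $v\in C([0,\infty);X_1)$. This completes assertion 1.

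Finally, $y-y_{\rm ref}=\dot z$ is the second component of $\dot v=e^{t\mathcal A}\mathcal A(v_0-v_\infty)$. Hence
$$
\sqrt{\sigma k}\,|y(t)-y_{\rm ref}|\le e^{-\nu t}\|\mathcal A(v_0-v_\infty)\|_*.
$$
Since $D$ and $C$ are bounded on $H^1$, assertion 3 follows. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. Open-loop stability is enough

The proof used (H1) only to obtain (4) in some equivalent inner product on $L^2$. Since (4) involves no input, exponential stability alone supplies it. The resulting statement is in line with the general theory of [4, 5]; the point here is its elementary proof.

**Proposition 2.** *Theorem 1 remains true if (H1) is replaced by the assumption that $A=D|_{\ker\Gamma}$ generates an exponentially stable semigroup on $L^2$.*

*Proof.* Let $R=1+|K|^2+|L|^2$, using operator norms, and let $|\Lambda_0|$ denote the entrywise absolute value. Choose a diagonal $Q$ so that each diagonal entry of $Q|\Lambda_0|$ is affine, equal to $1$ at the inflow end of its component and to $R$ at the outflow end. Then $Q$ is $C^1$ and positive definite.

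Apply (3) with $Q$ in place of $P$. There is $a\ge0$ such that, whenever $\Gamma\psi=0$,
$$
2\int_0^1\psi^\top QD\psi\le a\|\psi\|_{L^2}^2+|\psi_{\rm in}|^2-R|\psi_{\rm out}|^2\le a\|\psi\|_{L^2}^2-|C\psi|^2.
$$
Now add a multiple of Datko's Lyapunov form [15]:
$$
\langle f,g\rangle=\int_0^1f^\top Qg+(a+1)\int_0^\infty(e^{tA}f,e^{tA}g)_{L^2}\,dt.
$$
This inner product is equivalent to the usual one. For $\psi\in\ker\Gamma$ we have $2\int_0^\infty(e^{tA}\psi,e^{tA}A\psi)_{L^2}\,dt=-\|\psi\|_{L^2}^2$, and so
$$
2\langle\psi,D\psi\rangle\le-\|\psi\|_{L^2}^2-|C\psi|^2.
$$
This gives (4) with $\sigma=1$ and some $\mu>0$. Steps 2–5 apply unchanged. ∎

This hypothesis is strictly weaker than (H1). Take $n=\ell=2$, $\Lambda_0=I$, $\Lambda_1=0$ and $K=\begin{bmatrix}1&-1\\1&-1\end{bmatrix}$. Since $K^2=0$, open-loop solutions vanish after time $2$. But (H1) would force $P_{11}(0)+P_{22}(0)<P_{11}(1)\le P_{11}(0)$, which is impossible. A similar example appears in [7].

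### 4.2. The rank conditions

Under (4), the matrix $E$ is automatically invertible. Suppose $E\xi=0$, and solve $D\phi=0$ with $\phi(0)=K_-\xi$. Since $\Psi\Lambda_0\phi$ is constant and $\Psi(1)\Lambda_0(1)$ is invertible, $\phi(1)=K_+\xi$. Thus $\phi_{\rm out}=\xi$ and $\Gamma\phi=0$. By (4), $\phi=0$, so $\xi=0$.

Step 2 shows that $-T_2$ is the steady-state gain from $u$ to $y$. Its invertibility is therefore necessary for an equilibrium to exist for every reference.

The matrix $T_1$ in Assumption 3 of [1] is the same gain, computed from the fundamental matrix $\Phi$ of $D\phi=0$. (The equation for $\Phi$ printed in the arXiv text lacks a minus sign.) Hence $T_1=-T_2$, and under (H1) the two rank assumptions are equivalent. In [1] this is observed only for constant $\Lambda_0$ and $\Lambda_1=0$.

### 4.3. The gain in the model example

Consider $\dot\phi+\phi'=0$ with $\phi(0)=u$ and $y=\phi(1)$. Take $P(s)=e^{-\mu s}$ and $\sigma=e^{-\mu}$. Then $Nz\equiv-z$, and (8) gives $k^*=\mu/\sqrt{e^\mu-1}$. At $\mu=1.6$ this exceeds $0.80$. The value obtained in [1] is $e^{-1/2}\approx0.61$. Neither reaches the sharp threshold $\pi/2$.

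### 4.4. The abstract theorem of [1]

Theorem 2 of [1] concerns bounded input operators, and its statement prescribes the forwarding functional. For completeness we prove it too. The computation is that of [1], with a discriminant in place of the auxiliary Young parameters.

In this subsection, $A$ generates an exponentially stable semigroup on a real Hilbert space $H$. The operator $B:\mathbb R^m\to H$ is bounded, $C:\operatorname{dom}A\to\mathbb R^m$ is $A$-bounded, and $CA^{-1}B$ is invertible. Let $\mathcal P$ be bounded, positive and self-adjoint, with $2\langle A\phi,\mathcal P\phi\rangle\le-\mu\|\phi\|^2$ on $\operatorname{dom}A$.

Put $M=CA^{-1}$, which is bounded, and $K_i=(MB)^{-1}$. Let $A_e(\phi,z)=(A\phi+kBK_iz,\,C\phi)$. Fix any $p>0$, and let $\mathcal P_e$ be the positive self-adjoint operator with quadratic form $\langle\phi,\mathcal P\phi\rangle+p|z-M\phi|^2$.

**Proposition 3.** *Let $G=\mathcal PBK_i+pM^*$. If $k>0$ and $k\|G\|^2<2p\mu$, there is $\mu_e>0$ such that*
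$$
2\langle A_ev,\mathcal P_ev\rangle\le-\mu_e\big(\|\phi\|^2+|z|^2\big)\qquad\text{for all }v=(\phi,z)\in\operatorname{dom}A\times\mathbb R^m.
$$

*Proof.* Since $C\phi-M(A\phi+kBK_iz)=-kz$,
$$
\begin{aligned}
2\langle A_ev,\mathcal P_ev\rangle
&=2\langle A\phi+kBK_iz,\mathcal P\phi\rangle-2pk\,(z-M\phi)\cdot z\\
&\le-\mu\|\phi\|^2+2k\|G\|\|\phi\||z|-2pk|z|^2.
\end{aligned}
$$
The last expression is a negative definite form in $(\|\phi\|,|z|)$, because $k^2\|G\|^2<2pk\mu$. ∎

## Appendix. Weak solutions and test functions

Weak solutions of hyperbolic systems are often defined by test functions satisfying the adjoint boundary conditions, as in [11, Appendix A]. We check that this gives the notion of Section 1. The equilibrium $v_\infty$ is a solution in both senses, so after subtracting it we may assume $w_b=0$ and $w_y=y_{\rm ref}$. All inner products in this appendix are unweighted.

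Call $\tau=(\theta,\zeta)\in C^1([0,1];\mathbb R^n)\times\mathbb R^m$ a *test pair* if $\eta=|\Lambda_0|\theta$ satisfies the adjoint boundary condition
$$
\eta_{\rm out}=K^\top\eta_{\rm in}+L^\top\zeta.
$$
For a test pair, set
$$
\beta=\eta_{\rm in}+L_1^\top\zeta,\qquad
\mathcal A^\dagger\tau=\big((\Lambda_0\theta)'-\Lambda_1^\top\theta,\ k(BK_i)^\top\beta\big).
$$
For every $v=(\phi,z)\in X_1$, integration by parts gives
$$
(D\phi,\theta)+\zeta\cdot C\phi=(v,\mathcal A^\dagger\tau)+\beta\cdot(\Gamma\phi-kBK_iz). \tag{9}
$$
The test-function definition asks that $v\in C([0,\infty);X)$ satisfy
$$
(v(t),\tau(t))-(v_0,\tau(0))=\int_0^t(v,\dot\tau+\mathcal A^\dagger\tau) \tag{10}
$$
for all $t\ge0$ and all families of test pairs that are jointly $C^1$ in time and space.

Strong solutions satisfy (10) by (9). By density of $\operatorname{dom}\mathcal A$, so does $e^{t\mathcal A}v_0$ for every $v_0\in X$.

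Conversely, assume (10). Take $\tau$ independent of time and put $(\bar\phi,\bar z)=\int_0^tv$. Choosing $\zeta=0$ and $\theta$ compactly supported shows that $\bar\phi\in H^1$ and $D\bar\phi=\phi(t)-\phi_0$. For a general test pair, (9) and (10) then give
$$
\zeta\cdot\big(z(t)-z_0-C\bar\phi\big)+\beta\cdot\big(\Gamma\bar\phi-kBK_i\bar z\big)=0.
$$
Since $\zeta$ and $\beta$ can be prescribed independently, both brackets vanish. Thus $v$ is a weak solution in the sense of Section 1.
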